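\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\lleq}{\preccurlyeq}
\newcommand{\eq}{\mathrm{eq}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{question}[definition]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\title{Ideals, Morley sequences and uniform definability of definable types in NIP theories}
\author{Claude}
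\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45 (Primary); 03C64, 03E15 (Secondary).}

\begin{abstract}
We characterize the NIP theories in which definable types are uniformly definable, answering a question of Cubides Kovacsics and Ye~\cite{CY}. It is necessary and sufficient that the ideals determined by increasing definable types in definable preorders be uniformly definable. The proof rests on a criterion, in the spirit of the Marker--Steinhorn theorem, for a definable type of an arbitrary expansion of an NIP structure to be definable in the structure itself. In many theories, including all weakly o-minimal ones, the characterization can be stated without mentioning types. We show that this is not possible in general, in the sense that the property is not Borel among countable NIP theories.
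\end{abstract}

\section*{Introduction}

We investigate how definable preorders control the definitions of types in NIP theories.

A theory has \emph{uniform definability of definable types} (UDDT) if, for each formula $\varphi(x,y)$, the $\varphi$-definitions of all definable types are instances of a single formula. Stable theories have this property. Hrushovski and Loeser~\cite[Lemma 2.5.1]{HL} showed how uniform definitions turn a space of definable types into a pro-definable set, which is the first step in their treatment of Berkovich spaces. In fact UDDT says exactly that definable types form a pro-definable set on which the relations ``$\varphi(x,b)\in p$'' are definable, and this is the sense in which we understand pro-definability here.

In~\cite{CY} Cubides Kovacsics and Ye proved UDDT for o-minimal theories, Presburger arithmetic, $p$-adically closed fields, real closed and algebraically closed valued fields, and closed ordered differential fields. Their proofs go through a description of the stably embedded pairs of models of each theory. Cubides Kovacsics, Hils and Ye~\cite{CHY} developed this method further and obtained strict pro-definability in several theories of valued fields. And\'ujar Guerrero and Johnson~\cite{AGJ} treated the imaginary sorts of $p$-adically closed fields. In an arbitrary NIP theory generically stable types are uniformly definable~\cite[Proposition 3.2]{HP}, but UDDT can fail, as it does in a dense linear order with infinitely many named irrational cuts. Cubides Kovacsics and Ye~\cite[Section 6]{CY} asked for a characterization of the NIP theories, or of the dp-minimal ones, that have UDDT.

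In the o-minimal case UDDT comes from the Marker--Steinhorn theorem~\cite{MS}, which reduces the definability of types to that of cuts. The corresponding reduction to $1$-types fails in algebraically closed valued fields, as shown by Cubides Kovacsics and Delon~\cite{CD}. The closest result for general NIP theories is due to Rideau and Simon~\cite{RS}. They proved that a type which is definable in an expansion of an NIP structure is definable in the original language, provided that the expanded theory has a model over whose reduct all types are uniformly definable.

We show that there is a reduction valid in all NIP theories, once cuts are replaced by \emph{ideals}, that is, nonempty downward closed and upward directed subsets of a definable preorder. Call a definable type $q$ on a preorder \emph{increasing} if its Morley sequences are. The elements below such a type form a definable ideal $I(q)$.

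The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and known facts.

In Section~\ref{sec:reduct} we prove the reduction. We write $p^{(n)}$ for the type of a Morley sequence of $p$ of length $n$.

\begin{thmx}[Theorem~\ref{thm:reduct}]\label{thmA}
Let $M$ be an NIP structure, $M^+$ any expansion of $M$, and $p$ a definable type over $M^+$. Suppose that $I(p^{(n)})$ is definable in $M$ whenever $p^{(n)}$ is increasing for a preorder definable in $M$. Then the reduct of $p$ is a definable type of $M$.
\end{thmx}

In Section~\ref{sec:uddt} we derive the answer to the question of Cubides Kovacsics and Ye. Say that a theory has \emph{directed extension} if every definable downward directed family of nonempty sets extends to a definable type. This holds in o-minimal theories~\cite{AG} and, by a theorem of Simon and Starchenko~\cite{SS}, in every dp-minimal theory that is linearly ordered or has definable Skolem functions.

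\begin{thmx}[Theorem~\ref{thm:uddt}]\label{thmB}
For a complete NIP theory $T$ the following are equivalent.
\begin{enumerate}[(1)]
\item $T$ has UDDT.
\item The ideals of increasing definable types are uniformly definable.
\end{enumerate}
If $T$ has directed extension, they are also equivalent to each of the following.
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item The definable ideals of definable preorders are uniformly definable.
\item $T^{\eq}$ has UDDT.
\end{enumerate}
\end{thmx}

In Section~\ref{sec:distal} we turn to distal theories, where the same condition also gives strictness.

\begin{thmx}[Theorem~\ref{thm:strict}]\label{thmC}
Let $T$ be a distal theory with directed extension and UDDT. Then the definable types on any interpretable set form a strict pro-definable set, and global definable types lift along interpretable surjections.
\end{thmx}

These conclusions were known for particular theories, such as $p$-adically closed fields and real closed valued fields~\cite{CY,CHY,AGJ}, by arguments specific to each.

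Lastly, in Section~\ref{sec:borel} we show that the quantifier over types in Theorem~\ref{thmB}(2) cannot be removed in general.

\begin{thmx}[Theorem~\ref{thm:borel}]\label{thmD}
There is a countable language in which no Borel property of complete theories is equivalent to UDDT for all NIP theories. There is also an NIP theory $T$ that has UDDT while $T^{\eq}$ does not.
\end{thmx}

\section{Preliminaries}\label{sec:prelim}

Theories are complete, have infinite models, and may be many-sorted. Definable means definable with parameters. Variables and parameters are finite tuples, and $\U$ denotes a monster model. Concatenation of sequences is written $I+J$. Our general reference is~\cite{Guide}.

\subsection{Definable types}

Let $p(x)$ be a definable type over a model $M$. We write $d_p\varphi(y)$ for its $\varphi$-definition and $p|B$ for its canonical extension to $B\supseteq M$. A \emph{Morley sequence} of $p$ over $B$ is a sequence $(a_i)$ with $a_i\models p|Ba_{<i}$ for all $i$. The type $p^{(n)}$ over $M$ of such a sequence of length $n$ is again definable. We will use the heir property in the following form.

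\begin{fact}\label{fact:heir}
If $\theta(u,w)\in p^{(k+n)}$, where $u$ stands for the first $k$ terms, then $\theta(m,w)\in p^{(n)}$ for some $m$ in $M$.
\end{fact}

Indeed $d_{p^{(n)}}\theta(u)$ is a consistent formula over $M$, so it has a solution in $M$.

A theory $T$ has \emph{UDDT} if for every $\varphi(x,y)$ there is $\psi(y,w)$ such that, for every $M\models T$ and definable $p\in S_x(M)$, the formula $d_p\varphi(y)$ is equivalent to $\psi(y,c)$ for some $c$ in $M$. By the usual coding, allowing finitely many formulas $\psi$ gives the same notion.

\subsection{Ideals}

Let $\lleq$ be a definable preorder on $M^z$. A definable type $q\in S_z(M)$ is \emph{increasing} if $(z_1\lleq z_2)\in q^{(2)}$. In that case let
\[
I(q)=\{c\in M^z : (c\lleq z)\in q\}.
\]
This set is definable and downward closed, and to say that $q$ is increasing is to say that $I(q)\in q$. For $c,c'\in I(q)$ the set of common upper bounds of $c$ and $c'$ in $I(q)$ belongs to $q$, so it is nonempty. Hence $I(q)$ is an ideal.

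A class of ideals is \emph{uniformly definable} in $T$ if for every formula $\lambda(z,z',w)$ there is a formula $\psi(z,w')$ with the following property. Whenever $M\models T$ and an instance of $\lambda$ defines a preorder on $M^z$, each ideal of this preorder in the class is defined by an instance of $\psi$. For example the \emph{principal} ideals $\{z: z\lleq c\}$ are uniformly definable.

\subsection{Directed families}

A nonempty family of sets $\FF$ is \emph{downward directed} if its members are nonempty and the intersection of any two contains a member. It \emph{refines} a family $\SSS$ if each set in $\SSS$ contains a set in $\FF$. A family is \emph{definable} if it consists of the instances of one formula with parameters in a definable set. We say that $T$ has \emph{directed extension} if, in every $M\models T$, every definable downward directed family is contained in a definable type over $M$.

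\begin{lemma}\label{lem:DE}
If $T$ has directed extension, then every definable ideal is of the form $I(q)$ for an increasing definable type $q$.
\end{lemma}
\begin{proof}
Given a definable ideal $I$, let $q$ be a definable type containing $\{z\in I : c\lleq z\}$ for every $c\in I$. Then $(c\lleq z)\in q$ if and only if $c\in I$, and $I\in q$.
\end{proof}

O-minimal theories have directed extension by~\cite[Theorem 2.12]{AG}. More examples come from the following theorem.

\begin{fact}[\cite{SS}]\label{fact:SS}
Let $T$ be dp-minimal and either linearly ordered or with definable Skolem functions. Then every formula that does not fork over a model $M$ belongs to a global $M$-definable type.
\end{fact}

Such a theory has directed extension. Given a definable downward directed family $\{F_t\}$ over $M$, compactness gives an index $t^*$ in $\U$ with $F_{t^*}\subseteq F_t$ for all indices $t$ in $M$. The family remains downward directed in $\U$, so $F_{t^*}$ does not divide over $M$. By~\cite{CK} it does not fork over $M$, and Fact~\ref{fact:SS} applies.

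\subsection{Indiscernible sequences}

In an NIP theory, for each formula $\varphi(x,y)$ there is a bound on the number of times that the truth value of $\varphi(a_i,b)$ can alternate along an infinite indiscernible sequence $(a_i)$. The only other consequence of NIP needed for Theorems~\ref{thmA} and~\ref{thmB} is Simon's finite-co-finite theorem.

\begin{fact}[{\cite[Theorem 3.30]{Distal}}]\label{fact:fcf}
Assume NIP. Let $I_1+I_2+I_3$ be indiscernible, with $I_1$ and $I_3$ infinite, and suppose that $I_1+I_3$ is indiscernible over $B$. Then every formula over $B$ holds on a finite or cofinite part of $I_2$.
\end{fact}

An NIP theory is \emph{distal} if, whenever $I_1+a+I_3$ is indiscernible, $I_1$ and $I_3$ are infinite, and $I_1+I_3$ is indiscernible over $B$, the sequence $I_1+a+I_3$ is indiscernible over $B$. Linearly ordered dp-minimal theories are distal~\cite[Section 2]{Distal}. If $T$ is distal then so is $T^{\eq}$ (see~\cite[Section 1]{ACGZ}).

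\section{Definability in a reduct}\label{sec:reduct}

In this section we fix languages $L\subseteq L^+$ and an $L^+$-structure $M^+$ whose $L$-reduct $M$ is NIP. We work in a monster model $\U$ of the theory of $M^+$, and fix a definable $L^+$-type $p(x)$ over $M^+$. Our goal is the following.

\begin{theorem}\label{thm:reduct}
The following are equivalent.
\begin{enumerate}[(1)]
\item For every $n$, the $L$-reduct of $p^{(n)}$ is a definable type of $M$.
\item For every $n$, and every preorder definable in $M$ for which $p^{(n)}$ is increasing, the ideal $I(p^{(n)})$ is definable in $M$.
\end{enumerate}
\end{theorem}

We will show that, under (2), any sequence that looks like a Morley sequence of $p$ in the language $L$ can be continued by $p$. We first give these sequences a name.

\begin{definition}
A sequence of elements of $\U^x$ is \emph{admissible} if, for every $n$, each of its subsequences of length $n$ satisfies all the $L(M)$-formulas in $p^{(n)}$. An \emph{$l$-block} is a sequence of $l$ elements of $\U^x$. A sequence of blocks is admissible if its concatenation is.

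An $L(M)$-definable family of sets $G(e)$, indexed by all $l$-blocks $e$, is \emph{decreasing} if $G(e')\subseteq G(e)$ whenever $e+e'$ is admissible.
\end{definition}

Morley sequences of $p$ are admissible. Admissible sequences are $L$-indiscernible over $M$, and two with the same index set have the same $L$-type over $M$. In particular a finite admissible sequence can be prolonged on either side. If it lies in an $|M|^+$-saturated model $N\succ M^+$, then finitely many terms can be added within $N$.

The first two lemmas produce decreasing families, and do not use (2). They rely on the familiar device of maximizing alternation; compare~\cite[Lemma 3.1]{Kaplan}.

\begin{lemma}\label{lem:two}
Let $\tau(u,v)$ and $\rho(v,u)$ be $L(M)$-formulas, where $u$ ranges over $l$-blocks. Suppose that
\[
\Sigma(v)=\{\tau(c_i,v)\wedge\rho(v,d_i) : i<\omega\}
\]
is consistent for an admissible sequence of $l$-blocks $(c_i)_{i<\omega}+(d_i)_{i<\omega}$. Then there are $n\geq 1$ and an $L(M)$-formula $\alpha(v)$ such that the sets
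\[
F(\bar c;\bar d)=\Big\{v : \alpha(v)\wedge\bigwedge_{i=1}^n\big(\tau(c_i,v)\wedge\rho(v,d_i)\big)\Big\},
\]
indexed by $n$-tuples of $l$-blocks, satisfy the following for all $l$-blocks $u$ and $k$.
\begin{enumerate}[(a)]
\item If $u+\bar c+\bar d$ is admissible, then $F(\bar c;\bar d)\subseteq\tau(u,\U)$.
\item If $\bar c+\bar c'+\bar d$ is admissible, then $F(\bar c';\bar d)\subseteq F(\bar c;\bar d)$.
\item If $\bar c+k+\bar d$ is admissible, then $F(\bar c;\bar d)\cap\rho(\U,k)\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a sequence of $l$-blocks $\bar m=(m_1,\ldots,m_{2r})$ let
\[
\alpha_r(\bar m,v)=\bigwedge_{j=1}^r\big(\neg\tau(m_{2j-1},v)\wedge\tau(m_{2j},v)\big).
\]
Call $r$ \emph{good} if $\alpha_r(\bar m,v)$ is consistent with $\Sigma(v)$ whenever $\bar m+(c_i)+(d_i)$ is admissible. It suffices to check this for one such sequence. By hypothesis $0$ is good, and by NIP there is a largest good $r$.

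Let $\bar m+u+(c_i)+(d_i)$ be admissible. Then $\alpha_r(\bar m,v)\wedge\neg\tau(u,v)$ is inconsistent with $\Sigma(v)$, for otherwise $\bar m+u+c_0$ would show that $r+1$ is good. By compactness, for some $n\geq 1$ it is inconsistent with the first $n$ formulas of $\Sigma(v)$.

Define $F$ for the moment with $\alpha_r(\bar m,v)$ in place of $\alpha(v)$. Let $w$ range over sequences of $2n+1$ blocks of length $l$. Let $\theta(\bar m,w)$ be the $L(M)$-formula saying that the conclusion of (a) holds when $w$ is read as $u+\bar c+\bar d$, and that the conclusion of (c) holds when $w$ is read as $\bar c+k+\bar d$. By the choice of $n$, and because $r$ is good, $\theta(\bar m,w)$ holds whenever $\bar m+w$ is admissible. By Fact~\ref{fact:heir} there is $\bar m^*$ in $M$ with $\theta(\bar m^*,w)\in p^{((2n+1)l)}$. This is an $L(M)$-formula, so it holds for every admissible $w$. Thus $\alpha(v)=\alpha_r(\bar m^*,v)$ satisfies (a) and (c). To get (b), apply (a) to $c_i+\bar c'+\bar d$ for each $i$.
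\end{proof}

\begin{lemma}\label{lem:one}
Let $\tau(u,v)$ be an $L(M)$-formula such that $\{\tau(c_i,v):i<\omega\}$ is consistent for an admissible sequence of blocks $(c_i)_{i<\omega}$. Then there is a decreasing family $H$ such that $\emptyset\neq H(h)\subseteq\tau(u,\U)$ whenever $u+h$ is admissible.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:two} with $\rho$ always true. Then $F(\bar c;\bar d)$ does not depend on $\bar d$, and we call it $H(\bar c)$.
\end{proof}

In the next three lemmas we assume condition (2) of Theorem~\ref{thm:reduct}, and $N$ is any small $|M|^+$-saturated elementary extension of $M^+$.

\begin{lemma}\label{lem:cofinal}
Let $G$ be a decreasing family indexed by $l$-blocks and let $e'\models p^{(l)}|N$. Then $G(e')\subseteq G(e)$ for every admissible $l$-block $e$ in $N$.
\end{lemma}
\begin{proof}
Let $y\lleq z$ mean $G(z)\subseteq G(y)$. This preorder is definable in $M$, and $p^{(l)}$ is increasing for it. By (2), some $L(M)$-formula $\iota(y)$ is a definition of $p^{(l)}(z)$ for the formula $y\lleq z$. Since $I(p^{(l)})\in p^{(l)}$, every admissible $l$-block satisfies $\iota$. So $e\lleq e'$.
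\end{proof}

The following is the main step. The sets in Lemma~\ref{lem:two} decrease only relative to parameters $\bar d$ that lie further along the sequence. We remove these parameters by letting them range over a second decreasing family.

\begin{lemma}\label{lem:interp}
Let $\tau(u,v)$ and $\rho(v,w)$ be $L(M)$-formulas in $p^{(2l)}$, where $u$, $v$ and $w$ range over $l$-blocks, and let $k^*\models p^{(l)}|N$. Then there is $v$ such that $\rho(v,k^*)$ holds and $\tau(u,v)$ holds for every admissible $l$-block $u$ in $N$.
\end{lemma}
\begin{proof}
An admissible sequence of the form $(c_i)+v+(d_i)$ shows that Lemma~\ref{lem:two} applies to $\tau$ and $\rho$. Let $n$ and $F$ be as given there. Let $\sigma(\bar c,\bar c',k;\bar z)$ be the $L(M)$-formula
\[
F(\bar c';\bar z)\subseteq F(\bar c;\bar z)\quad\text{and}\quad F(\bar c';\bar z)\cap\rho(\U,k)\neq\emptyset.
\]
By (b) and (c) it holds whenever $\bar c+\bar c'+k+\bar z$ is admissible. So Lemma~\ref{lem:one} applies to $\sigma$, with $(\bar c,\bar c',k)$ regarded as one block. Let $H$ be the resulting decreasing family of sets of tuples $\bar z$. For $e=(\bar c,k,h)$ put
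\[
G(e)=\{(\bar z,v) : \bar z\in H(h),\ v\in F(\bar c;\bar z)\}.
\]
Suppose that $e=(\bar c,k,h)$, $e'=(\bar c',k',h')$ and $e+e'$ is admissible. Then $h+h'$ and $\bar c+\bar c'+k'+h'$ are admissible, so
\begin{equation}\label{eq:star}\tag{$\star$}
\emptyset\neq H(h')\subseteq H(h),\quad\text{and }\sigma(\bar c,\bar c',k';\bar z)\text{ holds for all }\bar z\in H(h').
\end{equation}
Hence $G$ is decreasing.

Now let $e'=(\bar c',k^*,h')$ be a Morley sequence of $p$ over $N$ whose middle block is $k^*$. Since $e'$ can be prolonged on the left, \eqref{eq:star} gives $(\bar z,v)\in G(e')$ with $\rho(v,k^*)$. Let $u$ be an admissible $l$-block in $N$. Prolong it within $N$ to an admissible $e=(\bar c,k,h)$ with $c_1=u$. By Lemma~\ref{lem:cofinal} we have $(\bar z,v)\in G(e)$. Thus $v\in F(\bar c;\bar z)$, and $\tau(u,v)$ holds.
\end{proof}

\begin{lemma}\label{lem:X}
Let $K$ be a Morley sequence of $p$ over $N$ of length $\omega$. There is a sequence $X$, indexed by $\mathbb{Q}$, such that $X+K$ is admissible and $J+X$ is admissible for every admissible sequence $J$ in $N$.
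\end{lemma}
\begin{proof}
Finitely many of the conditions on $X$ involve only finitely many terms of $X$ and $K$, and finitely many finite admissible sequences in $N$. After prolonging the latter within $N$ and adding dummy variables, we may assume that all these finite sequences have the same length $l$. Taking conjunctions, we are in the situation of Lemma~\ref{lem:interp}. We conclude by compactness.
\end{proof}

We can now prove the theorem. Its last step is the alternation argument from Poizat's treatment of special sequences~\cite[Chapter 12]{Poizat}.

\begin{proof}[Proof of Theorem~\ref{thm:reduct}]
That (1) implies (2) is immediate. Assume (2). This condition passes from $p$ to each $p^{(n)}$, so it is enough to show that the $L$-reduct of $p$ is definable in $M$.

\begin{claim}\label{claim:cont}
Let $N\succ M^+$ be small and $|M|^+$-saturated, let $J$ be a finite admissible sequence in $N$, and let $a\models p|N$. Then $J+a$ is admissible.
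\end{claim}

Let $K$ and $X$ be as in Lemma~\ref{lem:X}. Apply that lemma again, over a model containing $N$, $X$ and $K$, to get an infinite sequence $Z$ such that $J+X+Z$ and $X+K+Z$ are both admissible. Write $X=X_1+X_2$ with both parts infinite. In the language $L$, the sequence $X_1+(X_2+K)+Z$ is indiscernible and $X_1+Z$ is indiscernible over $MJ$. Let $\chi$ be an $L(M)$-formula in $p^{(|J|+1)}$. Then $\chi(J,x)$ holds on $X_2$. By Fact~\ref{fact:fcf} it holds on a cofinite part of $X_2+K$, and so on some term of $K$. Hence $\chi(J,x)\in p|N$. This proves the claim.

Let $\varphi(x,y)$ be an $L$-formula. We show that the truth of the $L^+(M)$-formula $d_p\varphi(b)$ depends only on $\tp_L(b/M)$. By compactness, $d_p\varphi$ is then equivalent to an $L(M)$-formula.

Suppose that $b$ and $b'$ have the same $L$-type over $M$, that $d_p\varphi(b)$ holds and that $d_p\varphi(b')$ fails. Let $J$ be a finite admissible sequence. Applying Claim~\ref{claim:cont} with $N\supseteq Jb$, we find $a$ such that $J+a$ is admissible and $\varphi(a,b)$ holds. Next choose $J'$ with $\tp_L(J'b'/M)=\tp_L(Jb/M)$. The claim gives $a'$ such that $J'+a'$ is admissible and $\neg\varphi(a',b')$ holds. So there is also $a''$ such that $J+a''$ is admissible and $\neg\varphi(a'',b)$ holds. Using these two extensions in turn, we build an infinite admissible sequence along which $\varphi(x,b)$ alternates at every step. This contradicts NIP.
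\end{proof}

The next corollary is not needed later, and can also be extracted from the results on compressible types in~\cite{BKS}.

\begin{corollary}
All types over an NIP structure $M$ are definable if and only if every ideal of every definable preorder in $M$ is definable.
\end{corollary}
\begin{proof}
Suppose that all ideals are definable, and let $M^+$ be the expansion of $M$ by all relations. Any type over $M$ extends to a type over $M^+$, which is necessarily definable, and Theorem~\ref{thm:reduct} applies. Conversely, if $I$ is an ideal, then $\{c\lleq z : c\in I\}\cup\{\neg(c\lleq z): c\notin I\}$ is finitely satisfiable in $I$. A definable completion of this set gives a definition of $I$.
\end{proof}

\section{Uniform definability}\label{sec:uddt}

We now characterize UDDT, by applying Theorem~\ref{thm:reduct} to an ultraproduct of definable types.

\begin{theorem}\label{thm:uddt}
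Let $T$ be NIP, and consider the following conditions.
\begin{enumerate}[(1)]
\item $T$ has UDDT.
\item The ideals of increasing definable types are uniformly definable.
\item The definable ideals are uniformly definable.
\item $T^{\eq}$ has UDDT.
\end{enumerate}
Then $(3)\Rightarrow(4)\Rightarrow(1)\Leftrightarrow(2)$. If $T$ has directed extension, all four are equivalent.
\end{theorem}
\begin{proof}
For $(1)\Rightarrow(2)$, apply UDDT to $\lambda(z,z',w)$ with $z'$ as the object variable.

For $(2)\Rightarrow(1)$, assume (2) and suppose that UDDT fails for $\varphi(x,y)$. For each finite set $\Delta$ of $L$-formulas, choose $M_\Delta\models T$ and a definable type $p_\Delta\in S_x(M_\Delta)$ whose $\varphi$-definition is not equivalent to an instance of a formula in $\Delta$. Fix an ultrafilter on the set of all $\Delta$ that contains $\{\Delta : \psi\in\Delta\}$ for each $\psi$. Let $M$ be the ultraproduct of the $M_\Delta$.

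Let $M^+$ be the expansion of $M$ by all ultraproducts $[R_\Delta]$ of definable relations $R_\Delta$ of $M_\Delta$ in a fixed tuple of variables. By \L o\'s's theorem, every set definable in $M^+$ is of this form. Let $p$ be the type over $M^+$ consisting of the sets $[R_\Delta]$ with $R_\Delta\in p_\Delta$ for almost all $\Delta$. It is definable, since $d_p[R_\Delta]=[d_{p_\Delta}R_\Delta]$. A relation $R$ lies in $p^{(n+1)}$ if and only if $d_pR$, taken in the last variable, lies in $p^{(n)}$. So by induction $p^{(n)}$ is obtained in the same way from the types $p_\Delta^{(n)}$.

Suppose that $\lambda(z,z',e)$ defines a preorder in $M$ for which $p^{(n)}$ is increasing, where $\lambda$ is an $L$-formula and $e=[e_\Delta]$. For almost all $\Delta$, the formula $\lambda(z,z',e_\Delta)$ defines a preorder for which $p_\Delta^{(n)}$ is increasing, and $I(p^{(n)})=[I(p_\Delta^{(n)})]$. By (2) the ideals $I(p_\Delta^{(n)})$ are defined by instances of one $L$-formula, so $I(p^{(n)})$ is definable in $M$.

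By Theorem~\ref{thm:reduct}, the set $d_p\varphi=[d_{p_\Delta}\varphi]$ is defined by an instance of an $L$-formula $\psi$. The same then holds for $d_{p_\Delta}\varphi$ for almost all $\Delta$, and hence for some $\Delta$ containing $\psi$. This is a contradiction.

For $(3)\Rightarrow(4)$, note that a definable preorder on a product of imaginary sorts pulls back along the quotient map to a definable preorder on real tuples. Definable ideals pull back to definable ideals, and are the images of their pullbacks. So (3), and with it (2), holds in the NIP theory $T^{\eq}$, to which we apply $(2)\Rightarrow(1)$. The implication $(4)\Rightarrow(1)$ is clear. Finally, under directed extension, $(2)\Rightarrow(3)$ follows from Lemma~\ref{lem:DE}.
\end{proof}

\begin{corollary}
A dp-minimal theory that is linearly ordered or has definable Skolem functions has UDDT if and only if its definable ideals are uniformly definable. Every pseudofinite NIP theory has UDDT.
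\end{corollary}
\begin{proof}
The theories in the first statement have directed extension. In a pseudofinite theory every definable ideal is principal, since this is so in finite structures.
\end{proof}

\begin{remark}
Theorem~\ref{thm:uddt} fails without NIP. In the random graph no definable preorder has an infinite strictly increasing chain, so all ideals are principal. However every finite set is the set of neighbors of a definable $1$-type, and by $\aleph_0$-categoricity no formula defines all finite sets.
\end{remark}

\section{Strictness}\label{sec:distal}

In this section we show that, for distal theories with directed extension, pro-definability is automatically strict. We begin with a proposition that was proved for o-minimal theories in~\cite[Section 2]{AG} and for $p$-adically closed fields in~\cite{AGJ}. The idea of deducing strictness from such a statement is taken from~\cite{AGJ}.

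\begin{proposition}\label{prop:directed}
Let $T$ be distal, $M\models T$, and $p\in S_x(M)$ definable. For every $\varphi(x,y)$ there is a definable downward directed family $\FF\subseteq p$ that refines $\{\varphi(M,b):\varphi(x,b)\in p\}$.
\end{proposition}
\begin{proof}
We first make an observation. Suppose that $I$ is an infinite Morley sequence of $p$ over $Mb$ and that $I+X$ is a Morley sequence over $M$. Then $X$ is a Morley sequence over $Mb$. To see this we may assume that $X$ is finite. Let $Z$ be an infinite Morley sequence over $MbIX$. Then $I+X+Z$ is indiscernible and $I+Z$ is indiscernible over $Mb$. Inserting the terms of $X$ one at a time, distality shows that $I+X+Z$ is indiscernible over $Mb$, as required.

Consider the following conditions on $b$, $x$ and two sequences $I$, $X$ of length $\omega$: the formula $d_p\varphi(b)$ holds, $I$ is a Morley sequence over $Mb$, and both $I+X$ and $X+x$ are Morley sequences over $M$. Since $p$ is definable, they form a partial type over $M$. By the observation, used twice, they imply $\varphi(x,b)$. By compactness there are $l$ and formulas $\tau(u,v)\in p^{(2l)}$ and $\rho(v,x)\in p^{(l+1)}$ such that
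\begin{equation}\label{eq:dagger}\tag{$\dagger$}
\text{if } d_p\varphi(b),\ u\models p^{(l)}|Mb,\ \tau(u,v)\text{ and }\rho(v,x),\text{ then }\varphi(x,b).
\end{equation}
As $d_p\rho(v)\in p^{(l)}$, we may assume that $\tau(u,v)$ implies $d_p\rho(v)$.

Apply Lemma~\ref{lem:one} to $\tau$, with $M^+=M$, to get a decreasing family $H$ indexed by $n$-blocks. The family
\[
G(h)=\{x : \rho(v,x)\text{ for some }v\in H(h)\}
\]
is also decreasing. Let $\Omega$ be the ideal $I(p^{(n)})$ for the preorder of reverse inclusion among the sets $G(h)$, and let $\FF=\{G(h):h\in\Omega\}$.

Let $u+h^*$ be a Morley sequence over $M$. Then $\emptyset\neq H(h^*)\subseteq\tau(u,\U)$, so $H(h^*)$ contains a solution of $d_p\rho$, and $G(h^*)\in p|\U$. For $h\in\Omega$ we have $G(h^*)\subseteq G(h)$, and so $G(h)\in p$. Since $\Omega$ is a definable ideal, $\FF$ is a definable downward directed subfamily of $p$. Finally let $\varphi(x,b)\in p$. By~\eqref{eq:dagger} we have $G(h^*)\subseteq\varphi(\U,b)$, and $h^*$ satisfies the formula defining $\Omega$. As $M\prec\U$, some $h\in\Omega$ satisfies $G(h)\subseteq\varphi(M,b)$.
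\end{proof}

By intersecting members of the resulting families, the proposition extends to finitely many formulas and their negations.

We recall the pro-definable structure from~\cite{HL,CY}. Suppose that $T^{\eq}$ has UDDT and fix a variable $x$. For each $\varphi(x,y)$ choose a uniform definition $\psi_\varphi(y,w_\varphi)$ in which distinct values of the imaginary variable $w_\varphi$ define distinct sets. A global definable type $p$ is then coded by the tuple $c(p)=(c_\varphi(p))_\varphi$ of parameters of its definitions. The set of codes is type-definable over $\emptyset$, by the conditions
\[
\forall y_1\ldots y_k\,\exists x\bigwedge_{i\leq k}\big(\varphi_i(x,y_i)\leftrightarrow\psi_{\varphi_i}(y_i,w_{\varphi_i})\big).
\]
The definable types on a definable set $X$ are \emph{strict pro-definable} if the projection of their set of codes to any finite set of coordinates is definable.

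\begin{theorem}\label{thm:strict}
Let $T$ be distal, with directed extension and UDDT. Then the following hold in $\U^{\eq}$.
\begin{enumerate}[(1)]
\item The definable types on any definable set are strict pro-definable.
\item If $f:X\to Y$ is a definable surjection, then every global definable type on $Y$ is the image of a global definable type on $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The theory $T^{\eq}$ is distal, and it has UDDT by Theorem~\ref{thm:uddt}. It has directed extension, because we can pull a family back to the real sorts and push the resulting type forward. So we work in $T^{\eq}$.

(1) Concentrating on a given set is a definable condition on one coordinate of the code, so it suffices to treat all types in the variable $x$. Let $\Phi$ be a finite set of formulas and let $C$ be the projection of the set of codes to $\Phi$. By saturation $C$ is type-definable over $\emptyset$.

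For $c=(c_\varphi)_{\varphi\in\Phi}$, let $\SSS_c$ be the family of the sets $\{x:\varphi(x,b)\leftrightarrow\psi_\varphi(b,c_\varphi)\}$, for $\varphi\in\Phi$ and $b$ in $\U$. Then $c\in C$ if and only if $\SSS_c$ extends to a definable type. By Proposition~\ref{prop:directed} and directed extension, this holds if and only if some definable downward directed family refines $\SSS_c$. Once we fix formulas for this family and for its index set, the existence of suitable parameters is a first-order condition on $c$. So $C$ is also a union of $\emptyset$-definable sets. By compactness it is definable.

(2) Let $p$ be a global definable type on $Y$. We need a definable type $q$ with $X\in q$ such that, for each $\varphi$, the types $f_*q$ and $p$ contain the same instances of $\varphi$. Each of these requirements is a formula in $c(q)$, with parameters from $c(p)$ and from the definition of $f$. So by saturation it suffices to meet finitely many. By Proposition~\ref{prop:directed}, there is a definable downward directed family $\FF\subseteq p$ of subsets of $Y$ that decides all instances of the finitely many formulas involved. The family $\{f^{-1}(F):F\in\FF\}$ is downward directed, and any definable type containing it will do.
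\end{proof}

In particular, in a weakly o-minimal theory the definable types are strict pro-definable as soon as the definable ideals are uniformly definable.

\section{Complexity}\label{sec:borel}

In a countable language, condition (3) of Theorem~\ref{thm:uddt} is a Borel property of $T$. It says that for each $\lambda$ there is $\psi$ such that, for each $\theta$, the theory proves that any ideal of an instance of $\lambda$ defined by an instance of $\theta$ is defined by an instance of $\psi$. In this section we show that no condition of this kind characterizes UDDT in all NIP theories.

\begin{theorem}\label{thm:borel}
There is a countable language $L$ such that no Borel set of complete $L$-theories has as its NIP members exactly the NIP theories with UDDT. Moreover some NIP $L$-theory $T$ has UDDT while $T^{\eq}$ does not.
\end{theorem}

We attach an NIP theory to each tree $S\subseteq\omega^{<\omega}$. An \emph{array} of \emph{level} $\ell(a)=t$, where $1\leq t\leq\omega$, is a map $a:\omega\times t\to\mathbb{Z}/2\mathbb{Z}$. Its $j$th \emph{row} is $a(j,\cdot)$. Let $A$ be the set of arrays of finite level. For $a\in A$ and any array $b$, let $m_j(a,b)$ be the largest $t\leq\min(\ell(a),\ell(b))$ such that $a$ and $b$ agree on $\{0,\ldots,j\}\times t$. For $s\in\omega^{j+1}$, let $\gamma_s$ be the array of level $\omega$ whose nonzero entries are at the positions $(r,s(r))$ with $r\leq j$. Define, for $a,b\in A$,
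\[
a\lleq_j b\iff m_j(a,b)=\ell(a),\qquad P_s=\{a\in A: m_j(a,\gamma_s)=\ell(a)\}.
\]
The language $L$ has symbols for the relation $\ell(a)+\ell(b)=\ell(c)$, the preorders $\lleq_j$, and the sets $P_s$. Let $M_S$ be the $L$-structure on $A$ in which these have the meanings above, except that the symbol $P_s$ is interpreted as empty when $s\notin S$. Let $T_S$ be its theory.

A \emph{fragment} $L_0$ is given by a number $n$ and a finite subtree $S_0\subseteq S$ of sequences of length at most $n+1$. It consists of the ternary symbol, the symbols $\lleq_j$ for $j\leq n$, and the symbols $P_s$ for nonempty $s\in S_0$. Every formula is equivalent in $M_S$ to a formula of some fragment. Given $L_0$ and a tuple $\bar a$ from $A$, let $\nu(\bar a)$ be the tuple of natural numbers listing the values $\ell(a_k)$, the values $m_j(a_k,a_{k'})$ for $j\leq n$, the values $m_{|s|-1}(a_k,\gamma_s)$ for nonempty $s\in S_0$, and the truth values of the equalities $a_k=a_{k'}$. The levels, with $0$ added, interpret $(\mathbb{N},+)$ in $M_S$, and $\nu$ is a definable map.

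The reduct $M_S|L_0$ has two useful kinds of automorphisms. The first consists of the permutations of $A$ that preserve the level and the rows $0,\ldots,n$ of each array. For the second, given a position $\pi=(j,i)$ with $j\leq n$, let $D_\pi=\{0,\ldots,j\}\times\{0,\ldots,i\}$ and $D_\pi^\circ=D_\pi\setminus\{\pi\}$. Choose any functions $g_\pi$, and in every array $a$ simultaneously replace each such entry $a(\pi)$ by
\[
a(\pi)+g_\pi(a|D^\circ_\pi).
\]
This transformation is triangular, so it is a bijection and it permutes the restrictions to each $D_\pi$. Hence it preserves $\ell$ and $m_0,\ldots,m_n$. It is an automorphism provided that it fixes the first $|s|$ rows of $\gamma_s$ for each $s\in S_0$.

\begin{lemma}\label{lem:homog}
If $\nu(\bar a)=\nu(\bar b)$, then an automorphism of $M_S|L_0$ maps $\bar a$ to $\bar b$.
\end{lemma}
\begin{proof}
At a position $\pi=(j,i)$ with $j\leq n$, consider the pairs $(a_k,b_k)$ with $i<\ell(a_k)$ and the pairs $(\gamma_s,\gamma_s)$ with $s\in S_0$ and $j<|s|$. For two such pairs $(a,b)$ and $(a',b')$, the arrays $a,a'$ agree on $D_\pi$ if and only if $b,b'$ do. This follows from $\nu(\bar a)=\nu(\bar b)$ and the fact that $S_0$ is a tree. The same holds for $D_\pi^\circ$, which is a union of at most two sets $D_{\pi'}$. So the prescription $g_\pi(a|D_\pi^\circ)=a(\pi)+b(\pi)$ is unambiguous. Extend each $g_\pi$ by zero. The resulting automorphism of the second kind maps $a_k$ to an array that agrees with $b_k$ in rows $0,\ldots,n$. An automorphism of the first kind corrects the remaining rows.
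\end{proof}

\begin{lemma}\label{lem:limit}
The theory $T_S$ is NIP. If $\Theta(t,\bar y)$ is a $\emptyset$-definable relation between levels and tuples in $M_S$, then for each $\bar b$ the truth value of $\Theta(r!,\bar b)$ is constant for large $r$, and the set of $\bar b$ for which it is eventually true is definable.
\end{lemma}
\begin{proof}
Fix a fragment $L_0$. Read the rows $0,\ldots,n$ of an array of level $t$ as the binary digits of an element of $(\mathbb{Z}_2/2^t\mathbb{Z}_2)^{n+1}$, and code its remaining rows by an element of $\mathbb{Q}_2$ through any bijection. This interprets $M_S|L_0$ in the field $\mathbb{Q}_2$, which is NIP~\cite[Appendix A]{Guide}. So $T_S$ is NIP.

Under this interpretation $\nu$ is a definable map into a power of the value group, where every definable set is a Presburger set~\cite{Cluckers}. Let $\Theta$ be defined in $L_0$. By Lemma~\ref{lem:homog}, $\Theta(t,\bar b)$ depends only on $(t,\nu(\bar b))$. It is therefore a Boolean combination of linear inequalities and congruences in $(t,\nu(\bar b))$. For $t=r!$ with $r$ large, each inequality involving $t$ is decided by the sign of the coefficient of $t$, and in each congruence $t$ may be replaced by $0$. What remains is a Presburger condition on $\nu(\bar b)$, which is definable in $M_S$.
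\end{proof}

A \emph{$j$-branch} in a model of $T_S$ is an ideal of $\lleq_j$ whose levels are unbounded.

\begin{lemma}\label{lem:branch}
For each formula $\theta(x,\bar y)$ and each $j$ there is a finite $S_1\subseteq S\cap\omega^{j+1}$ such that, in any model of $T_S$, every $j$-branch defined by an instance of $\theta$ equals $P_s$ for some $s\in S_1$.
\end{lemma}
\begin{proof}
Let $\theta$ be in a fragment with $n\geq j$, and put $S_1=S_0\cap\omega^{j+1}$. The assertion is then first-order, so we check it in $M_S$. There a $j$-branch has the form $B=\{a: m_j(a,\gamma)=\ell(a)\}$ for an array $\gamma$ of level $\omega$. Suppose that $\theta(x,\bar c)$ defines $B$ and that $B\neq P_s$ for all $s\in S_1$. Choose $i$ above the levels of $\bar c$ such that $\gamma$ differs from each $\gamma_s$, $s\in S_1$, on $\{0,\ldots,j\}\times i$. Let $\pi=(j,i)$, and change the entry at $\pi$ in exactly those arrays that agree with $\gamma$ on $D_\pi^\circ$. This is an automorphism of the second kind that fixes $\bar c$ and moves $B$, a contradiction.
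\end{proof}

\begin{lemma}\label{lem:path}
If $f\in\omega^\omega$ is a path through $S$, then there is a definable type $p(x)$ over $M_S$ whose definition for $y\lleq_0 x$ is $P_{\langle f(0)\rangle}$.
\end{lemma}
\begin{proof}
Let $a_t$ be the array of level $t$ whose nonzero entries are at the positions $(j,f(j))$ with $f(j)<t$. Given $\varphi(x,\bar y)$, choose a fragment containing it with $s=f|(n+1)\in S_0$. If $t$ exceeds the levels of $\bar b$, then all elements of $P_s$ of level $t$ are conjugate over $\bar b$ by automorphisms of the first kind. So $\varphi(a_t,\bar b)$ is equivalent to $\exists x\,(P_s(x)\wedge\ell(x)=t\wedge\varphi(x,\bar b))$. By Lemma~\ref{lem:limit} the types of the elements $a_{r!}$ converge to a definable type, which is as required.
\end{proof}

\begin{lemma}\label{lem:wf}
If $S$ is well-founded, then $T_S$ has UDDT.
\end{lemma}
\begin{proof}
Let $N\models T_S$. Suppose that a definable type $p\in S_1(N)$ contains $\ell(x)>\ell(c)$ for all $c\in N$. The set $B_j=\{c\in N:(c\lleq_j x)\in p\}$ is definable and downward closed, and any two of its elements are $\lleq_j$-comparable. Up to $\lleq_j$-equivalence there are finitely many elements of level $1$, and each element has finitely many immediate successors. So the set of levels met by $B_j$ contains $1$ and is closed under successor. Definable induction on levels holds in $M_S$, and hence in $N$. Thus $B_j$ is a $j$-branch, and by Lemma~\ref{lem:branch} it equals $P_{s_j}$ for some $s_j\in S\cap\omega^{j+1}$. Since $B_{j+1}\subseteq B_j$, the sequence $s_{j+1}$ extends $s_j$. This contradicts well-foundedness. Therefore every definable type over $N$, in any number of variables, concentrates on tuples of bounded level.

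Next, in a model of $T_S$, any nonempty definable set of tuples of bounded level that is upward directed for a definable preorder has a greatest element. It suffices to check this in $M_S$. By the automorphisms of the first kind, the restriction of a definable relation to the arrays of level at most $t$ is definable from equality and finitely many unary predicates. It is thus stable, so the restricted preorder has no infinite strictly increasing chain. The assertion follows.

Let $q$ be an increasing definable type over $N$, and let $W\in q$ be a set of tuples of bounded level. Then $W\cap I(q)$ is cofinal in $I(q)$. So it is directed and has a greatest element, and $I(q)$ is principal. By Theorem~\ref{thm:uddt}, $T_S$ has UDDT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
For a nonempty tree $R\subseteq\omega^{<\omega}$ let
\[
R^*=\{\emptyset\}\cup\{\langle k\rangle^\frown s: k<\omega,\ s\in R\}.
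\]
The map $R\mapsto T_{R^*}$ is continuous, since a sentence mentions finitely many symbols, and its values are NIP by Lemma~\ref{lem:limit}. If $R$ is well-founded, then $T_{R^*}$ has UDDT by Lemma~\ref{lem:wf}. If not, then by Lemma~\ref{lem:path} each of the distinct $0$-branches $P_{\langle k\rangle}$ is the definition of a definable type for $y\lleq_0x$. By Lemma~\ref{lem:branch} no formula defines all of them, so UDDT fails. The set of well-founded trees is not Borel~\cite[Section 27.A]{Kechris}, and the first statement follows.

For the second statement take $R=\{\emptyset\}$, so that $T=T_{R^*}$ has UDDT. Fix $k$, and let $e_t$ be the unique $\lleq_0$-class of level $t$ in $P_{\langle k\rangle}$. The map $t\mapsto e_t$ is $\emptyset$-definable in $T^{\eq}$. By Lemma~\ref{lem:limit} the types of the imaginaries $e_{r!}$ converge to a definable type, whose definition for $y\lleq_0 x$ is $P_{\langle k\rangle}$. Since $k$ is arbitrary, Lemma~\ref{lem:branch} shows that $T^{\eq}$ does not have UDDT.
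\end{proof}

The construction uses arbitrarily high powers of $\mathbb{Z}_2$. We do not know whether the same phenomenon occurs in dp-minimal theories without directed extension.

\begin{question}
Are the four conditions of Theorem~\ref{thm:uddt} equivalent in every dp-minimal theory?
\end{question}

\end{document}
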